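\documentclass[reqno,10pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bA}{\overline{\mathcal{A}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Om}{\Omega}
\newcommand{\tOm}{\tilde{\Omega}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Recovery of a variable viscosity from one noisy time series]{Recovery of a Variable Viscosity and of the Fluid Domain in the Navier--Stokes Equations from a Single Noisy Time Series}
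\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An incompressible fluid fills an unknown bounded domain with no-slip walls. Its viscosity is an unknown function of position, and it is driven by an unknown time-dependent force from an unknown initial state. The fluid is stirred, as weakly as one likes, by a random scalar multiple of one localized vector field. The component of the velocity along that field is sampled at discrete times, with noise of arbitrary size. It is shown that, for a generic stirring field, one such record almost surely determines the viscosity function, the domain, and the stirring field itself, up to a Euclidean isometry. When the domain and the stirring field are known, a minimum-distance estimator of the viscosity over any compact class converges in $C^\infty$. These results hold at every Reynolds number in two dimensions, and for flows of bounded enstrophy in three dimensions. The proof uses the nonlinearity to turn one actuator and one sensor into infinitely many virtual ones, and then establishes a rigidity property of the algebra that they form.
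\end{abstract}

\maketitle

{\noindent\small\textbf{Keywords:} parameter estimation, system identification, Navier--Stokes equations, variable viscosity, noisy observations, unknown forcing, inverse problems, convergence}

\section{Introduction}\label{sect:intro}

Parameter estimation asks for the material properties of a system, given a time series of a few observables of one of its trajectories. For a fluid, the property of interest is often a function rather than a number, since an effective viscosity varies with position. The measurements are intermittent and noisy, and the forces that sustain the flow are seldom known. This paper shows that under all of these conditions together, the viscosity can still be recovered exactly from one scalar observable, provided that one may stir the fluid slightly.

We consider the Navier--Stokes equations (NSE) in a bounded domain $\Om\subset\R^d$, $d\in\{2,3\}$:
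\begin{equation}\label{eq:nse}
\partial_tu+u\cdot\nabla u=\dv\big(2\nu(x)Du\big)-\nabla\Pi+f(t,x)+w(t)h(x),\qquad \dv u=0,\qquad u|_{\partial\Om}=0.
\end{equation}
Here $Du$ is the symmetric gradient and $\Pi$ is the pressure. The \emph{stirrer} $h$ is a divergence-free field, which may be supported in an arbitrarily small ball. The experimenter chooses the scalar signal $w$ and receives noisy samples of $\int_\Om u\cdot h\,dx$. As with a viscometer, one applies a force and reads off the corresponding velocity. The experimenter need not know $\Om$, $\nu$, $h$, $f$, or the initial velocity.

For the periodic 2D NSE with constant viscosity and known force, Carlson, Hudson, and Larios \cite{CHL} proposed a recovery algorithm built on the nudging scheme of \cite{AOT}. Martinez \cite{M} proved its convergence under a non-degeneracy condition, assuming exact and continuous observation of a number of Fourier modes that grows with the Grashof number. That paper is our starting point. It motivates the subject with the transmissivity coefficient of an aquifer, and it leaves noise, non-spectral observations, and unknown forces for later study. Biswas and Hudson \cite{BH} gave a priori conditions under which finitely many modes determine a constant viscosity. Martinez, Strikwerda, and Wan \cite{MSW} have recently developed an excitation theory for the same scalar unknown, and they single out the passage to several parameters as a key next step. For finite-dimensional systems, several parameters are treated in \cite{MMW}, with at least as many observables as unknowns. For stochastically forced flows, the estimators of \cite{CGH} are consistent as the number of observed modes tends to infinity.

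Variable viscosities and unknown geometries have been studied in the theory of inverse problems, with much larger data sets. The full set of boundary Cauchy data of the stationary equations determines $\nu(x)$: see \cite{HLW,LW} for $d=3$, under additional assumptions, and \cite{IY,LUW} for $d=2$. Carleman estimates are applied to the evolution problem in \cite{FDJN}. An immersed obstacle is determined by Cauchy data on an open part of the boundary \cite{ACFKO}. Closest to the present work, Kian, Oksanen, and Zhao \cite{KOZ} determine a compact Riemannian manifold with boundary from the local source-to-final value map of the NSE. In all of these works an entire field is observed without error, and in most of them the sources range over an infinite-dimensional space of spatial profiles. We know of no published result in which the viscosity function or the domain is obtained from finitely many scalar time series.

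We prove that one record from one trajectory determines $(\Om,\nu,h)$ up to a Euclidean isometry (Theorem \ref{thm:record}), and that an estimator of $\nu$ converges almost surely (Theorem \ref{thm:converge}). There is no resolution condition and no non-degeneracy condition on the flow. The one structural hypothesis concerns the stirrer, and a generic stirrer satisfies it in all domains at once (Theorem \ref{thm:generic}). Thus no genericity is asked of the viscosity, the domain, or the force.

The proof borrows from several sources. Generating new directions of control through the quadratic term is the saturation method of Agrachev and Sarychev \cite{AS}; see also \cite{HM}. Comparing two systems through their product goes back to realization theory \cite{Su}. The use of higher-order linearization in inverse problems follows \cite{KLU}; it was combined with one-point measurements, for arbitrary boundary inputs, in \cite{ST}. Our continuation argument is related to the solution of the linearized local Calder\'on problem in \cite{DKSU}. We also use an elementary form of semiclassical measures \cite{G}, the representation of a Reynolds stress by oscillations \cite{DS}, and inverse probability weighting \cite{HT}. The new ingredients are a saturation argument that works for sensors as well as actuators, in the presence of no-slip walls and an unknown ensemble of flows, and the rigidity argument that extracts the geometry and the viscosity from the resulting algebra.

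Section \ref{sect:background} fixes the setting, and Section \ref{sect:statements} states the results. The uniqueness and convergence theorems are proved in Section \ref{sect:proof}. Appendix \ref{app:generic} treats generic stirrers, and Appendix \ref{app:conormal} contains a boundary layer estimate.

\section{Mathematical Setting and Notation}\label{sect:background}

A \emph{container} is a bounded connected open set $\Om\subset\R^d$ with smooth boundary. It may have holes. A \emph{viscosity} is a positive function $\nu\in C^\infty(\overline\Om)$, and a \emph{stirrer} is a divergence-free field $h\in C_c^\infty(\Om;\R^d)$. We call $\Sigma=(\Om,\nu,h)$ a \emph{configuration}. Two configurations are \emph{congruent} if some Euclidean isometry $\phi$ satisfies $\tOm=\phi(\Om)$, $\tilde\nu\circ\phi=\nu$, and $\tilde h\circ\phi=(d\phi)h$.

We write $(\nabla a)_{ij}=\partial_ja_i$, $Da=\frac12(\nabla a+\nabla a^T)$, and $\curl a=\nabla a-\nabla a^T$. The $L^2$ norm and scalar product are $\|\cdot\|$ and $\lb\cdot,\cdot\rb$. Spaces are complexified when needed, and all multilinear operations, including $\lb\cdot,\cdot\rb$, are extended without conjugation. Let $H$ be the space of divergence-free $L^2$ fields tangent to $\partial\Om$, and let $P$ be the Leray projection onto $H$. Set $V=H\cap H_0^1$ and $\cV=H\cap C^\infty(\overline\Om)$. Note that elements of $\cV$ may slip along the wall. Recall from \cite{T} that $P$ is bounded on $H^s$ and that fields tangent to $\partial\Om$ satisfy
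\begin{equation}\label{est:divcurl}
\|a\|_{H^{s+1}}\le C\big(\|\curl a\|_{H^s}+\|\dv a\|_{H^s}+\|a\|\big),\qquad s=0,1,\dots
\end{equation}

The Stokes operator $Au=-P\dv(2\nu Du)$ is the positive self-adjoint operator associated with the form $\mathfrak a(u,v)=\int2\nu\,Du:Dv$ on $V$. One has $D(A)=V\cap H^2$ and
\begin{equation}\label{est:stokes}
\|u\|_{H^{s+2}}\le C\|Au\|_{H^s},\qquad s=0,1,\dots
\end{equation}
Indeed, $Au=F$ can be written as $-\Delta u+\nabla(\Pi/\nu)=\nu^{-1}(F+2(Du)\nabla\nu)+\Pi\nabla\nu^{-1}$, and one iterates the classical estimate for constant viscosity. Given \eqref{est:stokes}, the usual energy theory of strong solutions \cite{T,H} applies to \eqref{eq:nse} without change.

We use the \emph{symmetrized} nonlinearity
\[
B(a,b)=P(a\cdot\nabla b+b\cdot\nabla a)=P\dv(a\otimes b+b\otimes a).
\]
For $a,b,p\in\cV$, it satisfies
\begin{gather}
\lb B(a,b),p\rb=-2\int(Dp)a\cdot b,\qquad \lb B(a,b),p\rb+\lb B(b,p),a\rb+\lb B(p,a),b\rb=0,\label{eq:B1}\\
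\|B(a,b)-a\cdot\nabla b\|\le\|\nabla a\|_{L^\infty}\|b\|,\label{eq:B2}\\
B(a,b)=P\big((\curl a)b+(\curl b)a\big).\label{eq:B3}
\end{gather}
To see \eqref{eq:B2}, note that the Lie bracket $[a,b]=a\cdot\nabla b-b\cdot\nabla a$ lies in $\cV$, so that $B(a,b)-a\cdot\nabla b=(2P-I)(b\cdot\nabla a)$.

Let $\cA$ be the smallest subspace of $\cV$ that contains $h$ and is closed under $B$, and let $\bA$ be its closure in $C^\infty(\overline\Om)$. These spaces do not depend on $\nu$. By \eqref{eq:B3}, their elements are irrotational outside $\supp h$. We say that $h$ is \emph{saturating in $\Om$}, or that $\Sigma$ is saturating, if there is an open ball $\omega\Subset\Om$ such that
\begin{equation}\label{def:saturating}
P\dv R\in\bA\qquad\text{for every symmetric matrix field }R\in C_c^\infty(\omega).
\end{equation}

A \emph{background} is a smooth field $U$ on $[0,1]\times\overline\Om$ with $U(t)\in V$ for all $t$. Backgrounds carry the $C^\infty$ topology. An \emph{ensemble} is a compactly supported Borel probability measure $\mu$ on backgrounds, and $\E$ denotes integration with respect to $\mu$. If $U$ solves \eqref{eq:nse} with $w=0$, then the solution with the same force and initial value and with signal $w$ is $U+v$, where
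\begin{equation}\label{eq:v}
\partial_tv+Av+B(U,v)+\tfrac12B(v,v)=wh,\qquad v(0)=0.
\end{equation}
The force does not appear in \eqref{eq:v}, and we consider this equation for arbitrary backgrounds.

Define $v=GF$ and $q=G^*F$ by the linear problems
\[
\partial_tv+Av+B(U,v)=PF,\quad v(0)=0;\qquad -\partial_tq+Aq-2P\big((Dq)U\big)=PF,\quad q(1)=0.
\]
By \eqref{eq:B1}, $G^*$ is the transpose of $G$. Both operators are bounded from $L^2(0,1;L^2)$ to
\[
X=L^2(0,1;D(A))\cap H^1(0,1;H),
\]
which embeds continuously in $C([0,1];V)$ and compactly in $L^2(0,1;V)$. We have $GF(t)=\int_0^tS(t,s)PF(s)\,ds$, where $S$ is a strongly continuous evolution family on $H$. Differentiation in time and \eqref{est:stokes} show that $G$ preserves the class of smooth fields on $[0,1]\times\overline\Om$ that vanish near $t=0$. Likewise, $G^*$ preserves the class $\mathcal T$ of smooth fields that vanish near $t=1$. All bounds are uniform for $(U,\nu)$ in compact sets, and $G$ is norm continuous in $(U,\nu)$.

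Since $B:X\times X\to L^2(0,1;H)$ is bounded, the equation $v=G(wh)-\frac12GB(v,v)$ is solved by a convergent power series in $w$ when $\|w\|_{L^\infty}<\delta$. The radius $\delta$ and the convergence are uniform for $(U,\nu)$ in compact sets. For such $w$, we define the \emph{mean response}
\begin{equation}\label{def:response}
\cY_{\Sigma,\mu}(w,t)=\E\lb v(t),h\rb,\qquad t\in[0,1].
\end{equation}
It is jointly continuous in $w$, $t$, $\nu$, and $\mu$, where ensembles supported in a fixed compact set are given the weak topology.

\section{Statements of Main Theorems}\label{sect:statements}

The first result provides stirrers that work in every container. For a closed ball $K$, let $\mathcal H_K$ be the Fr\'echet space of smooth divergence-free fields on $\R^d$ supported in $K$.

\begin{Thm}\label{thm:generic}
There is a residual subset of $\mathcal H_K$ whose elements are saturating in every container $\Om\supset K$.
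\end{Thm}

The second result is deterministic. It is unconditional in both dimensions, and it assumes no relation between the two ensembles.

\begin{Thm}\label{thm:unique}
Let $\Sigma,\tilde\Sigma$ be saturating configurations in $\R^d$, $d\in\{2,3\}$, and let $\mu,\tilde\mu$ be ensembles in the respective containers. Suppose that
\[
\cY_{\Sigma,\mu}(w,t)=\cY_{\tilde\Sigma,\tilde\mu}(w,t)
\]
for all $t\in[0,1]$ and all $w\in C_c^\infty(0,1)$ with $\|w\|_{L^\infty}$ sufficiently small. Then $\Sigma$ and $\tilde\Sigma$ are congruent.
\end{Thm}

We now describe the experiment. Fix any amplitude $\varepsilon>0$. Let $\mathcal W$ be a countable, uniformly dense subset of $\{w\in C_c^\infty(0,1):\|w\|_{L^\infty}\le\varepsilon\}$ that contains $0$. A \emph{test} is an element $\theta=(w,t)$ of $\Theta=\mathcal W\times(\mathbb Q\cap[0,1])$. Fix a probability $\pi$ on $\Theta$ that charges every point, and draw independent tests $\theta_n=(w_n,t_n)$, $n\ge1$, with law $\pi$. In \eqref{eq:nse}, use the signal that equals $w_n(t-2n)$ on $[2n,2n+1]$ and vanishes outside these intervals. The \emph{record} is the sequence $(\theta_n,y_n)_{n\ge1}$, where
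\begin{equation}\label{def:record}
y_n=\lb u(2n+t_n),h\rb+\zeta_n.
\end{equation}
The errors $\zeta_n$ are centered, have uniformly bounded variances, and are independent of each other and of the tests. Their laws need not be known. The design depends on none of the unknowns.

Let $u(0)\in V$ and $f$ be deterministic, with $f$ bounded on $[0,\infty)\times\overline\Om$ together with each of its derivatives. We require that
\begin{equation}\label{cond:regular}
u\text{ is a global strong solution and }\sup_{t\ge0}\|u(t)\|_{H^1}\le C,\text{ uniformly over all sequences of tests.}
\end{equation}
\emph{When $d=2$, this always holds.} When $d=3$, it holds for instance if $u(0)$, $f$, and $\varepsilon$ are small.

Let $U_n(t)$, $0\le t\le1$, be the velocity that would occur at time $2n+t$ if $w_n$ were replaced by $0$. It belongs to a solution that is unstirred on $[2n-1,2n+1]$. By \eqref{cond:regular} and parabolic smoothing, all the $U_n$ lie in one deterministic compact set of backgrounds.

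From the record we form, for $\theta=(w,t)\in\Theta$, the running averages
\begin{equation}\label{def:yhat}
\hat y_N(\theta)=\frac1N\sum_{n=1}^N\left(\frac{\mathbf 1_{\{\theta_n=(w,t)\}}}{\pi(w,t)}-\frac{\mathbf 1_{\{\theta_n=(0,t)\}}}{\pi(0,t)}\right)y_n.
\end{equation}
Write $\Theta_\delta=\{(w,t)\in\Theta:\|w\|_{L^\infty}<\delta\}$. A configuration $\Sigma'$ is \emph{compatible} with the record if there are an ensemble $\mu'$, a number $\delta>0$, and a subsequence along which $\hat y_N\to\cY_{\Sigma',\mu'}$ pointwise on $\Theta_\delta$. The set of compatible configurations is a function of the record alone.

\begin{Thm}\label{thm:record}
Let $\Sigma=(\Om,\nu,h)$ be saturating, and assume \eqref{cond:regular} if $d=3$. With probability one, the saturating configurations compatible with the record are exactly those congruent to $\Sigma$.
\end{Thm}

For the last result, suppose that $\Om$ and $h$ are known and that a priori bounds are available. Specifically, let $\mathcal N$ be a set of viscosities that is compact in $C^\infty(\overline\Om)$ and contains $\nu$. Let $\cU$ be a compact set of backgrounds that contains all the $U_n$. Fix $\delta>0$ so small that \eqref{def:response} is defined throughout $\mathcal N\times\cU$. For $\nu'\in\mathcal N$ and a probability $\mu'$ on $\cU$, set
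\[
\mathcal L_N(\nu',\mu')=\sum_{\theta\in\Theta_\delta}\pi(\theta)\min\big\{1,|\hat y_N(\theta)-\cY_{(\Om,\nu',h),\mu'}(\theta)|\big\}.
\]
This is a continuous function on a compact space.

\begin{Thm}\label{thm:converge}
Under the hypotheses of Theorem \ref{thm:record}, let $(\nu_N,\mu_N')$ be any minimizer of $\mathcal L_N$. Then, with probability one, $\nu_N\to\nu$ in $C^\infty(\overline\Om)$.
\end{Thm}

\begin{Rmk}
Some known excitation is necessary. If $w=0$ and $f$ is unknown, then any smooth divergence-free field with no-slip boundary values solves \eqref{eq:nse} for every viscosity. Randomizing the excitation removes the need to restart the flow or to assume that it is stable or ergodic. A constant bias in the sensor is also harmless, since the weights in \eqref{def:yhat} have mean zero.
\end{Rmk}

\begin{Rmk}
We obtain no rate of convergence. The proof uses Taylor coefficients of the response of arbitrarily high order, and the estimator is not proposed as a practical substitute for the nudging schemes of \cite{CHL,M,BH}. Genericity in Theorem \ref{thm:generic} is in the sense of Baire. Stirrers that are steady Euler flows, such as planar radial swirls, are not saturating, and nothing is claimed for them.
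\end{Rmk}

\section{Convergence Analysis}\label{sect:proof}

Until Section \ref{sect:final}, we assume the hypotheses of Theorem \ref{thm:unique}. Objects attached to $(\tilde\Sigma,\tilde\mu)$ carry a tilde.

\subsection{Outline of the argument}
Two sources with profiles $a,b$ and opposite high temporal frequencies act together like one slow source with profile $B(a,b)$. The response to $h$ therefore determines the response to every element of $\cA$. A dual limit shows that every element of $\cA$ can also be used as a sensor. This gives an isometric isomorphism $T:\cA\to\tilde\cA$ of algebras (Section \ref{sect:virtual}).

Wave packets are approximate joint eigenvectors of the operators $B(a,\cdot)$, and their eigenvalues encode their position. This forces $T$ to be induced by a Euclidean isometry on a small ball (Section \ref{sect:rigid}). Because the fluid is incompressible, the elements of $\cA$ extend throughout the container as potential flows. Their products carry the identification from the small ball up to the walls (Section \ref{sect:domain}). The viscosity is then read from the initial decay of these flows (Section \ref{sect:viscosity}). Finally, a martingale argument relates the record to a mean response.

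\subsection{Virtual stirrers and virtual sensors}\label{sect:virtual}

A \emph{source} is a field $F=w(t)a(x)$ with $w\in C_c^\infty(0,1)$ and $a\in\cV$. Given sources $F_i$, define $v_I$ for nonempty finite index sets $I$ by
\begin{equation}\label{def:hierarchy}
v_{\{i\}}=GF_i,\qquad v_I=-\frac12\,G\sum_{\emptyset\ne J\subsetneq I}B(v_J,v_{I\setminus J})\quad(|I|\ge2).
\end{equation}
We write $v[F_1,\dots,F_n]=v_{\{1,\dots,n\}}$. This field is smooth, vanishes on $\partial\Om$, and is symmetric and multilinear in the sources. When $F_i=w_ih$, it is the $n$-th derivative at $w=0$ of the solution of \eqref{eq:v}, in the directions $w_1,\dots,w_n$.

The fields in $\cA$ slip along the wall in general, so a rapidly oscillating source creates a boundary layer. The next lemma, proved in Appendix \ref{app:conormal}, contains all that we need to know about it.

\begin{Lem}\label{lem:conormal}
For $a\in\cV$ and real $\tau$ with $|\tau|\ge1$, let $a^\tau=i\tau(i\tau+A)^{-1}a$. Then $\|a^\tau\|\le\|a\|$, and $a^\tau\to a$ in $H$ as $|\tau|\to\infty$. Moreover, for all $u\in\cV\cap V$,
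\[
\|u\cdot\nabla a^\tau\|\le C\|u\|_{C^2}\|a\|_{H^1},
\]
with $C$ independent of $\tau$.
\end{Lem}

\begin{Lem}\label{lem:limits}
Let $a_+,a_-,p\in\cV$ and $\chi_+,\chi_-\in C_c^\infty(0,1)$, and let $F_1,\dots,F_n$ be fixed sources. Set
\[
F_\pm=\pm i\tau\chi_\pm e^{\pm i\tau t}a_\pm,\qquad F_0=\chi_+\chi_-B(a_+,a_-).
\]
As $\tau\to\infty$, for $n\ge0$ and $\varphi\in\mathcal T$,
\begin{equation}\label{lim:stirrer}
\int_0^1\lb v[F_+,F_-,F_1,\dots,F_n],\varphi\rb\,dt\to-\int_0^1\lb v[F_0,F_1,\dots,F_n],\varphi\rb\,dt.
\end{equation}
For $n\ge1$,
\begin{equation}\label{lim:sensor}
\int_0^1i\tau\chi_-e^{-i\tau t}\lb v[F_+,F_1,\dots,F_n],p\rb\,dt\to-\int_0^1\chi_+\chi_-\lb B(a_+,v[F_1,\dots,F_n]),p\rb\,dt.
\end{equation}
The left-hand sides are bounded uniformly for $\tau\ge1$ and $U$ in a compact set.
\end{Lem}

\begin{proof}
Call a $\tau$-dependent field \emph{negligible} if it is bounded in $X$ and tends to zero in $L^2(0,1;V)$. By compactness, $G$ and $G^*$ map bounded, weakly null families in $L^2(0,1;H)$ to negligible ones. Below, $I\subset\{1,\dots,n\}$, and we abbreviate $v_{\{+\}\cup I}$ to $v_{+I}$, and similarly for the other indices. All bounds will be uniform for $U$ in a compact set.

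\emph{Step 1: One fast source.} A direct computation gives
\[
v_\pm=\chi_\pm e^{\pm i\tau t}a_\pm^{\pm\tau}-G\Big(e^{\pm i\tau t}\big(\chi_\pm'a_\pm^{\pm\tau}+\chi_\pm B(U,a_\pm^{\pm\tau})\big)\Big).
\]
The argument of $G$ is bounded in $L^2(0,1;H)$ by Lemma \ref{lem:conormal}. It is weakly null by \eqref{eq:B1} and the Riemann--Lebesgue lemma. Thus $v_\pm-\chi_\pm e^{\pm i\tau t}a_\pm^{\pm\tau}$ is negligible. For $I\ne\emptyset$,
\begin{equation}\label{eq:onefast}
v_{\pm I}=-G\sum_{J\subsetneq I}B(v_{\pm J},v_{I\setminus J}).
\end{equation}
The fields $v_{I\setminus J}$ are smooth, independent of $\tau$, and zero on the wall. The summand with $J=\emptyset$ is therefore bounded and weakly null, as before. By induction on $|I|$, the other summands tend to zero in $L^2(0,1;H)$, and $v_{\pm I}$ is negligible.

\emph{Step 2: Two fast sources.} Let $q=G^*\varphi\in\mathcal T$. By \eqref{def:hierarchy} and \eqref{eq:B1},
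\[
\int_0^1\lb v_{+-I},\varphi\rb\,dt=2\sum_{J\subset I}\iint(Dq)v_{+J}\cdot v_{-(I\setminus J)}+2\sum_{J\subsetneq I}\iint(Dq)v_{I\setminus J}\cdot v_{+-J}.
\]
If $I=\emptyset$, the right-hand side tends to $2\iint\chi_+\chi_-(Dq)a_+\cdot a_-=-\int_0^1\lb GF_0,\varphi\rb\,dt$. If $I\ne\emptyset$, every term of the first sum has a negligible factor and tends to zero. In the second sum $(Dq)v_{I\setminus J}\in\mathcal T$, so by induction we may replace $v_{+-J}$ by $-v_{0J}$ in the limit. The recursion \eqref{def:hierarchy} for $v_{0I}$ then gives \eqref{lim:stirrer}.

\emph{Step 3: A fast source and a fast sensor.} Let $q=G^*(i\tau\chi_-e^{-i\tau t}p)$. We have $2P((Dp^\tau)U)=P(U\cdot\nabla p^\tau-(\nabla U)^Tp^\tau)$. Hence the argument of Step 1 shows that $q-\chi_-e^{-i\tau t}p^\tau$ is negligible. By \eqref{eq:onefast} with $I=\{1,\dots,n\}$, the left-hand side of \eqref{lim:sensor} equals
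\[
-\sum_{J\subsetneq I}\int_0^1\lb B(v_{+J},v_{I\setminus J}),q\rb\,dt=-\int_0^1\chi_+\chi_-\lb B(a_+^\tau,v_I),p^\tau\rb\,dt+o(1).
\]
By Lemma \ref{lem:conormal} and \eqref{eq:B1}, $B(a_+^\tau,v_I)\to B(a_+,v_I)$ weakly in $L^2(0,1;H)$, while $p^\tau\to p$ strongly. This proves \eqref{lim:sensor}.
\end{proof}

Let $\cG\subset\cV\times\tilde\cV$ be the smallest subspace that contains $(h,\tilde h)$ and is closed under the componentwise product $(B,\tilde B)$. Its projections are $\cA$ and $\tilde\cA$. Let $\cM$ be the set of all pairs of mean fields
\[
(m,\tilde m)=\Big(\E\,v[w_1a_1,\dots,w_na_n](t),\ \tilde\E\,\tilde v[w_1\tilde a_1,\dots,w_n\tilde a_n](t)\Big),
\]
where $n\ge1$, $(a_i,\tilde a_i)\in\cG$, $w_i\in C_c^\infty(0,1)$, and $t\in[0,1]$. These fields are smooth and vanish on the respective walls. Let $\overline\cM$ be the closure of $\cM$ in $H\times\tilde H$. Taking $n=1$ and letting $w_1$ concentrate just to the left of $s$, we find that
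\begin{equation}\label{eq:impulse}
\big(\E S(t,s)a,\ \tilde\E\tilde S(t,s)\tilde a\big)\in\overline\cM\qquad\text{for }(a,\tilde a)\in\cG,\quad0<s\le t\le1.
\end{equation}
In particular, $\cG\subset\overline\cM$.

\begin{Lem}\label{lem:T}
The space $\cG$ is the graph of a linear bijection $T:\cA\to\tilde\cA$ such that $Th=\tilde h$, $\|Ta\|=\|a\|$, and $TB(a,b)=\tilde B(Ta,Tb)$. For all $a,p\in\cA$ and $(m,\tilde m)\in\cM$,
\begin{equation}\label{eq:key}
\int_\Om(Dp)a\cdot m=\int_{\tOm}(DTp)\,Ta\cdot\tilde m.
\end{equation}
\end{Lem}

\begin{proof}
We first show that $\lb m,h\rb=\lb\tilde m,\tilde h\rb$ on $\cM$. When every $(a_i,\tilde a_i)$ equals $(h,\tilde h)$, this follows by differentiating the hypothesis of Theorem \ref{thm:unique} at $w=0$. Suppose that it holds, for all $n$, whenever the pairs $(a_i,\tilde a_i)$ are taken from some set. We claim that the product of two pairs in that set may be added to it. Indeed, every $w\in C_c^\infty(0,1)$ has the form $\chi_+\chi_-$. Apply \eqref{lim:stirrer} in both systems, with test fields $\beta(t)h$ and $\beta(t)\tilde h$, $\beta\in C_c^\infty(0,1)$, and average over the ensembles by dominated convergence. The claim follows by induction on the number of slots occupied by the new pair. By multilinearity, the identity holds on all of $\cM$.

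Call $(p,\tilde p)\in\cG$ a \emph{sensor} if $\lb m,p\rb=\lb\tilde m,\tilde p\rb$ on $\cM$. Sensors form a subspace that contains $(h,\tilde h)$. If $(p,\tilde p)$ is a sensor and $(a,\tilde a)\in\cG$, then \eqref{lim:sensor} gives
\begin{equation}\label{eq:key0}
\lb B(a,m),p\rb=\lb\tilde B(\tilde a,\tilde m),\tilde p\rb\qquad\text{on }\cM.
\end{equation}
By \eqref{eq:B1}, $\lb m,B(a,p)\rb=-\lb B(a,m),p\rb-\lb B(p,m),a\rb$. Hence the product of two sensors is a sensor, and so every element of $\cG$ is a sensor. Since $\cG\subset\overline\cM$, we get $\lb a,p\rb=\lb\tilde a,\tilde p\rb$ for any two pairs in $\cG$. Thus $\cG$ is the graph of an isometry. Finally, \eqref{eq:key} is \eqref{eq:key0}.
\end{proof}

\subsection{Local rigidity}\label{sect:rigid}

Let $\Gamma$ be the fundamental solution of $\Delta$ in $\R^d$, and let $\omega$ be the ball in \eqref{def:saturating}.

\begin{Lem}\label{lem:jets}
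Let $\Sigma$ be saturating. Given distinct points $x_1,\dots,x_n\in\Om$, vectors $c_i$, and traceless symmetric matrices $\mathsf S_i$, there is $a\in\bA$, irrotational near each $x_i$, with $a(x_i)=c_i$ and $\nabla a(x_i)=\mathsf S_i$. In particular, evaluation at these points maps $\cA$ onto $(\R^d)^n$.
\end{Lem}

\begin{proof}
Choose a ball $\omega'\Subset\omega$ whose closure avoids the $x_i$. For symmetric $R\in C_c^\infty(\omega')$, we have $P\dv R=\dv R-\nabla\varphi_R$, where $\Delta\varphi_R=\dv\dv R$ and $\partial_n\varphi_R=0$. If these fields do not realize all the prescribed values, then there are $(c_i,\mathsf S_i)$, not all zero, with $\sum_i(c_i\cdot\nabla+\mathsf S_i:\nabla^2)\varphi_R(x_i)=0$ for every $R$. Let
\[
\Psi=\sum_i(-c_i\cdot\nabla+\mathsf S_i:\nabla^2)\Gamma(\cdot-x_i)+r,
\]
where $r$ is harmonic in $\Om$ and is chosen so that $\partial_n\Psi=0$. Green's formula gives $\int\nabla^2\Psi:R=0$ for every $R$. Hence $\Psi$ is affine on $\omega'$, and by analyticity it is affine on $\Om\setminus\{x_1,\dots,x_n\}$. But $\Psi$ is unbounded near some $x_i$, a contradiction.
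\end{proof}

We next extend $T$ to $\bA$. Let $\tilde K=\supp\tilde h$. By Lemma \ref{lem:jets} and compactness, there are finitely many $a_j\in\cA$ such that the fields $Ta_j$ span $\R^d$ at each point of $\tilde K$. For $b\in\cA$, the curl of $Tb$ is supported in $\tilde K$. Thus \eqref{est:divcurl} and \eqref{eq:B2} give
\[
\|Tb\|_{H^1}\le C\sum_j\|Ta_j\cdot\nabla Tb\|+C\|Tb\|\le C\sum_j\|B(a_j,b)\|+C\|b\|\le C\|b\|_{H^1}.
\]
Hence $T$ extends to an $L^2$ isometry from $\bA$ into $\tilde H\cap H^1$ that is bounded for the $H^1$ norms. Its values are irrotational outside $\tilde K$. By continuity, \eqref{eq:key} holds for $a,p\in\bA$. Similarly, $TB(a,b)=\tilde B(Ta,Tb)$ for $a,b\in\bA$, with the right-hand side understood through the first identity in \eqref{eq:B1}.

Fix a real $\chi\in C_c^\infty(\R^d)$ with $\|\chi\|=1$. For $x\in\omega$, $\xi\ne0$, and a unit vector $\eta\perp\xi$, define the \emph{packets}
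\[
b_k(y)=i|\xi|^{-4}k^{-3}\,\Delta\dv\Big[(\eta\otimes\xi-\xi\otimes\eta)\,k^{d/4}\chi\big(\sqrt k(y-x)\big)e^{ik\xi\cdot y}\Big].
\]
They have the form $\Delta z_k=\dv(2Dz_k)$ with $z_k$ divergence-free, so they lie in the complexification of $\bA$ for large $k$. Their supports shrink to $x$, and in $L^2$,
\begin{equation}\label{eq:packets}
b_k=k^{d/4}\chi\big(\sqrt k(y-x)\big)e^{ik\xi\cdot y}\eta+O(k^{-1/2}),\qquad\nabla b_k=ik\,b_k\otimes\xi+O(k^{1/2}).
\end{equation}

\begin{Lem}\label{lem:rigid}
There are a ball $\omega_0\subset\omega$ and a Euclidean isometry $\phi$ with $\phi(\omega_0)\subset\tOm$ such that $(Ta)\circ\phi=(d\phi)a$ on $\omega_0$ for all $a\in\bA$.
\end{Lem}

\begin{proof}
\emph{Step 1: The image of a packet concentrates at one point.} Let $\tilde b_k=Tb_k$. Then $\|\tilde b_k\|\to1$, $\|\tilde b_k\|_{H^1}=O(k)$, and $\tilde b_k\to0$ weakly. Using \eqref{eq:B2} in both containers, together with \eqref{eq:packets}, we obtain
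\begin{equation}\label{eq:eigen}
\big\|Ta\cdot\nabla\tilde b_k-ik\,(a(x)\cdot\xi)\,\tilde b_k\big\|=o(k),\qquad a\in\cA.
\end{equation}
Along a subsequence, $|\tilde b_k|^2dy$ converges weakly to a probability measure $\sigma$. If $\beta$ is smooth and vanishes near $\tilde K$, then $\beta\tilde b_k$ is bounded in $H^1$ by \eqref{est:divcurl}, and so it tends to zero in $L^2$. Thus $\sigma$ is supported in $\tilde K$.

Along a further subsequence, the measures $k^{-1}\operatorname{Im}\big(\overline{\tilde b_k}\cdot\partial_l\tilde b_k\big)dy$ converge weakly. By the Cauchy--Schwarz inequality, their limits have the form $\Xi_l\,\sigma$ with $\Xi_l\in L^2(\sigma)$. By \eqref{eq:eigen}, $Ta\cdot\Xi=a(x)\cdot\xi$ holds $\sigma$-almost everywhere. The space $\cA$ has a countable basis. Hence, for $\sigma$-almost every $\tilde x$, there is $\tilde\xi$ such that
\begin{equation}\label{eq:character}
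(Ta)(\tilde x)\cdot\tilde\xi=a(x)\cdot\xi\qquad\text{for all }a\in\cA.
\end{equation}
By Lemma \ref{lem:jets}, we have $\tilde\xi\ne0$, and \eqref{eq:character} has at most one solution $(\tilde x,\tilde\xi)\in\tilde K\times\R^d$. Denote this solution by $\kappa(x,\xi)$. It follows that $|\tilde b_k|^2dy\to\delta_{\tilde x}$.

\emph{Step 2: The structure of $\kappa$.} Add the identities \eqref{eq:character} for $\xi$ and $\xi'$, and compare the result with the identity for $\xi+\xi'$ (or with zero, if $\xi+\xi'=0$). Lemma \ref{lem:jets}, for at most three points, shows that $\tilde x=\phi(x)$ does not depend on $\xi$. It also shows that $\tilde\xi$ depends linearly and injectively on $\xi$. Thus $\kappa(x,\xi)=(\phi(x),L_x^{-T}\xi)$ for an invertible matrix $L_x$, and
\begin{equation}\label{eq:weighted}
(Ta)(\phi(x))=L_x\,a(x),\qquad a\in\cA,\quad x\in\omega.
\end{equation}
The map $\kappa$ has a closed graph. It is locally bounded, because the $Ta_j$ span $\R^d$ on $\tilde K$. Hence it is continuous.

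In either configuration, the differentials of the functions $(x,\xi)\mapsto a(x)\cdot\xi$, $a\in\cA$, span the cotangent space at each point with $\xi\ne0$. Indeed, suppose that they all annihilate $(\dot x,\dot\xi)$. Lemma \ref{lem:jets} gives $\dot\xi=0$ and $\dot x\otimes\xi+\xi\otimes\dot x=\lambda I$. Restricting this quadratic form to $\xi^\perp$ gives $\lambda=0$, and so $\dot x=0$. Therefore $2d$ of these functions form local coordinates. By \eqref{eq:character}, this fact for $\tilde\Sigma$ shows that $\kappa$ is smooth, and the same fact for $\Sigma$ shows that $d\kappa$ is invertible. Thus $L$ is smooth, and $\phi$ is a diffeomorphism from some ball $\omega_0\subset\omega$ onto an open set. By $L^2$ continuity, \eqref{eq:weighted} holds almost everywhere on $\omega_0$ for all $a\in\bA$.

\emph{Step 3: The map $\phi$ is an isometry.} Take packets at $x\in\omega_0$, and insert $\tilde b_k\circ\phi=Lb_k$ into \eqref{eq:eigen}. This gives $\big(d\phi(x)^{-1}L_xa(x)\big)\cdot\xi=a(x)\cdot\xi$ for all $a$ and $\xi$, so that $L=d\phi$. All the mass of $\tilde b_k$ concentrates at $\phi(x)$. A change of variables therefore gives $|L_x\eta|^2|\det L_x|=1$ for every unit vector $\eta$. Thus $L_x$ is $\lambda$ times an orthogonal matrix, with $\lambda>0$ and $\lambda^{2+d}=1$. A smooth map of a ball whose differential is everywhere orthogonal is the restriction of a Euclidean isometry.
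\end{proof}

The mean response is invariant under Euclidean isometries. We may therefore move $(\tilde\Sigma,\tilde\mu)$ and \emph{assume from now on that $\phi$ is the identity}. Since $T$ preserves the $L^2$ norm, we then have $Tb_k=b_k$ for packets supported in $\omega_0$. By \eqref{eq:packets}, $2k^{-1}(Db_k)\overline{b_k}\to i\xi\,\delta_x$ in the sense of measures. Taking $p=b_k/k$ and $a=\overline{b_k}$ in \eqref{eq:key}, we conclude that
\begin{equation}\label{eq:local}
m=\tilde m\quad\text{on }\omega_0,\qquad\text{for all }(m,\tilde m)\in\cM.
\end{equation}

\subsection{Determination of the container}\label{sect:domain}

We need the following property of multipoles.

\begin{Lem}\label{lem:multipole}
Let $n\ge2$, and let $(Y_j)$ be a basis of the real spherical harmonics of degree $n$, orthonormal for the normalized surface measure. Set $\psi_j(x)=|x|^{2-d-n}Y_j(x/|x|)$, and let $\mathbf e_l$ be the $l$-th coordinate vector. There is $\gamma_n\ge1$ such that, for each $l$,
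\[
\sum_j(\nabla^2\partial_l\psi_j)\nabla\psi_j+\gamma_n|x|^{-2n-2d}\,\mathbf e_l
\]
is the gradient of a smooth function on $\R^d\setminus\{0\}$.
\end{Lem}

\begin{proof}
Let $M=2(n+d-1)$, $Q=\sum_j|\nabla\psi_j|^2$, and $\mathsf N=\sum_j(\nabla^2\psi_j)^2$. The sum in the statement equals $\frac12\nabla\partial_lQ-\mathsf N\mathbf e_l$. Write $\mathsf P=x\otimes x/|x|^2$. By orthogonal invariance and homogeneity,
\[
Q=q|x|^{-M},\qquad\mathsf N=|x|^{-M-2}\big(\alpha\mathsf P+\beta(I-\mathsf P)\big),
\]
with constants $\alpha,\beta\ge0$. The radial derivatives alone show that $q\ge1$. Since $\nabla^2|x|^{-M}=M|x|^{-M-2}\big((M+1)\mathsf P-(I-\mathsf P)\big)$, the matrix $\mathsf N$ differs from $\gamma_n|x|^{-M-2}I$ by a Hessian, where
\[
\gamma_n=\frac{\alpha+(M+1)\beta}{M+2}\ge\frac{\alpha+(d-1)\beta}{M+2}=\frac{qM(M+2-d)}{2(M+2)}\ge1.
\]
Here we used $\operatorname{tr}\mathsf N=\frac12\Delta Q$.
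\end{proof}

\begin{Lem}\label{lem:domain}
We have $\Om=\tOm$, and $m=\tilde m$ for all $(m,\tilde m)\in\overline\cM$. In particular, $T$ is the identity and $h=\tilde h$.
\end{Lem}

\begin{proof}
By \eqref{eq:local}, there is a largest connected open set $O$, with $\omega_0\subset O\subset\Om\cap\tOm$, on which $m=\tilde m$ for all pairs in $\cM$. Since $\cG\subset\overline\cM$, we have $Ta=a$ on $O$ for all $a\in\bA$. The contributions of $O$ to the two sides of \eqref{eq:key} therefore cancel. Fix $(m,\tilde m)\in\cM$.

\emph{Step 1: Multipole flows.} Let $\mathcal D$ be the span of the derivatives of $\Gamma$ of order at least two. For $y\in O$ and $\psi\in\mathcal D$, let
\[
a_{y,\psi}=\nabla\psi(\cdot-y)+\nabla r_{y,\psi},
\]
where $r_{y,\psi}$ is harmonic in $\Om$ and is chosen so that $a_{y,\psi}$ is tangent to $\partial\Om$. Define $\tilde a_{y,\psi}$ in the same way in $\tOm$. We claim that
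\begin{equation}\label{eq:multipoles}
\int_{\Om\setminus O}(\nabla a_{y',\psi'})a_{y,\psi}\cdot m=\int_{\tOm\setminus O}(\nabla\tilde a_{y',\psi'})\tilde a_{y,\psi}\cdot\tilde m,\qquad y,y'\in O,\quad\psi,\psi'\in\mathcal D.
\end{equation}
For packets at $y\in\omega_0$, set $R_k=b_k\otimes\overline{b_k}+\overline{b_k}\otimes b_k$. Then $T(P\dv R_k)=\tilde B(b_k,\overline{b_k})=\tilde P\dv R_k$, and $R_k\to2\eta\otimes\eta\,\delta_y$. Away from $y$, these two fields converge smoothly up to the boundary to $-2a_{y,\psi}$ and $-2\tilde a_{y,\psi}$, where $\psi=(\eta\cdot\nabla)^2\Gamma$. Use such fields for both $a$ and $p$ in \eqref{eq:key}. This gives \eqref{eq:multipoles} for $y,y'\in\omega_0$ and for second derivatives of $\Gamma$. Differentiation in $y$ and $y'$ gives it for all $\psi,\psi'\in\mathcal D$. Both sides of \eqref{eq:multipoles} are harmonic in each of the variables $y,y'\in O$, so the claim follows by analytic continuation.

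\emph{Step 2: The set $O$ reaches the walls.} Let $y\in O$, and translate so that $y=0$. Put $\rho=\dist(0,\partial O)$. Suppose, for a contradiction, that $\Om\cap\tOm$ contains the closed ball of radius $\rho_1>\rho$ about $0$. Extend $m$ and $\tilde m$ by zero, and set $z=m-\tilde m$. This field is Lipschitz, compactly supported, and divergence-free on $\R^d$, and it vanishes on $O$.

In \eqref{eq:multipoles}, take $y=y'=0$, and let $\psi,\psi'$ be derivatives of fixed order of a function $\psi_j$ from Lemma \ref{lem:multipole}. These lie in $\mathcal D$, since $\psi_j$ is obtained by applying a harmonic polynomial of degree $n$ in $\partial$ to $\Gamma$. Derivatives of $\psi_j$ of any fixed order are $O(n^C\rho^{-n})$ on $\{|x|\ge\rho\}$ and $O(n^C\rho_1^{-n})$ on the walls. By elliptic regularity, the correctors $\nabla r$ and $\nabla\tilde r$ are $O(n^C\rho_1^{-n})$ in $C^1$. Therefore
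\[
\int_{\R^d}(\nabla^2\psi')\nabla\psi\cdot z=O\big(n^C(\rho\rho_1)^{-n}\big).
\]

Now let $Y$ be a fixed homogeneous harmonic polynomial of degree $\ell\ge0$. Apply $Y(\partial)$ to the expression in Lemma \ref{lem:multipole}, expand by the Leibniz rule, and integrate against $z$. The gradient contributes nothing, and there are at most $2n+1$ indices $j$. For a smooth function $F$ on $(0,\infty)$, we have $Y(\partial)F(|x|^2)=2^\ell F^{(\ell)}(|x|^2)Y(x)$. We obtain
\[
\int_{\R^d}z_l(x)Y(x)|x|^{-2d-2\ell}\,|x|^{-2n}\,dx=O\big(n^C(\rho\rho_1)^{-n}\big),\qquad n\to\infty.
\]
These integrals are the moments of a finite measure on $[0,\rho^{-2}]$, namely the image of $z_lY|x|^{-2d-2\ell}dx$ under $x\mapsto|x|^{-2}$. The Cauchy transform of this measure thus extends holomorphically to the exterior of the disc of radius $(\rho\rho_1)^{-1}$. By Stieltjes inversion, the measure vanishes on $((\rho\rho_1)^{-1},\infty)$.

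Hence $z_l$ is orthogonal to every spherical harmonic on every sphere of radius less than $\sqrt{\rho\rho_1}$, and so $z=0$ in the ball of that radius. This ball does not depend on $(m,\tilde m)$, so it is contained in $O$. That contradicts the definition of $\rho$. Since $y\in O$ was arbitrary, we conclude that $\partial O\subset\partial\Om\cup\partial\tOm$.

\emph{Step 3: The walls coincide.} Suppose that $x\in\partial O\cap\Om$. Then $x\in\partial\tOm$. For every $a\in\cA$, continuity gives $a(x)=(Ta)(x)$, and this vector is tangent to $\partial\tOm$. This contradicts Lemma \ref{lem:jets}. Thus $O$ is open and closed in $\Om$, so $O=\Om$. By symmetry, $O=\tOm$.
\end{proof}

\subsection{Determination of the viscosity}\label{sect:viscosity}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
It remains to show that $\vartheta=\nu-\tilde\nu$ vanishes. Fix $s\in(0,1)$, and let $Z=\E U(s)-\tilde\E\tilde U(s)\in\cV\cap V$. By \eqref{eq:impulse} and Lemma \ref{lem:domain}, $\E S(t,s)a=\tilde\E\tilde S(t,s)a$ for all $a\in\bA$. Pair this identity with a divergence-free $q\in C_c^\infty(\Om)$, and differentiate at $t=s^+$. The weak form of the linearized equation gives
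\begin{equation}\label{eq:decay}
\int2\vartheta\,Da:Dq+\lb B(Z,a),q\rb=0.
\end{equation}
Take $a=b_k$ and $q=\overline{b_k}$, with packets at $x\in\omega$. The first term is $k^2|\xi|^2\vartheta(x)+o(k^2)$ and the second is $O(k)$. Hence $\vartheta=0$ on $\omega$.

Now let $x\in\Om$ be arbitrary, and set $W=\curl Z$. By Lemma \ref{lem:jets}, we may choose $a\in\bA$ that is the gradient of a harmonic function near $x$, with $a(x)=c$ and $\nabla a(x)=\mathsf S$ prescribed. Near $x$, we have $\dv(2\vartheta Da)=2(\nabla a)\nabla\vartheta$. By \eqref{eq:decay} and \eqref{eq:B3}, this field has the same curl as $Wa$. At the point $x$, this reads
\[
2\big(\mathsf S\,\nabla^2\vartheta-\nabla^2\vartheta\,\mathsf S\big)=(c\cdot\nabla)W+W\mathsf S+\mathsf SW.
\]
Taking $\mathsf S=0$ shows that $W$ is constant in $\Om$. Its integral is zero because $Z$ vanishes on the wall, so $W=0$. Then $\nabla^2\vartheta$ commutes with every symmetric matrix, and hence $\nabla^2\vartheta=\lambda(x)I$. For $j\ne i$, we have $\partial_i\lambda=\partial_j(\partial_i\partial_j\vartheta)=0$. Thus $\vartheta$ is a polynomial. It vanishes on $\omega$, so it vanishes identically.
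\end{proof}

\subsection{Proofs of Theorems \ref{thm:record} and \ref{thm:converge}}\label{sect:final}

Let $\cU$ be a compact set of backgrounds that contains all the $U_n$, and let $\delta$ be a corresponding radius for \eqref{def:response}. Set $\mu_N=N^{-1}\sum_{n\le N}\delta_{U_n}$. Fix $\theta=(w,t)\in\Theta_\delta$, and let $v_n$ be the solution of \eqref{eq:v} with background $U_n$ and signal $w$.

The background $U_n$ is a function of $\theta_1,\dots,\theta_{n-1}$. By uniqueness of strong solutions, $y_n=\lb U_n(t)+v_n(t),h\rb+\zeta_n$ if $\theta_n=(w,t)$, and $y_n=\lb U_n(t),h\rb+\zeta_n$ if $\theta_n=(0,t)$. Given the first $n-1$ tests and errors, the $n$-th summand in \eqref{def:yhat} therefore has conditional mean $\lb v_n(t),h\rb$. The summands have uniformly bounded second moments, and $\Theta$ is countable. The strong law of large numbers for martingale differences gives an event of probability one on which
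\begin{equation}\label{eq:lln}
\hat y_N(\theta)-\cY_{\Sigma,\mu_N}(\theta)\to0\qquad\text{for all }\theta\in\Theta_\delta.
\end{equation}
We work on this event.

\begin{proof}[Proof of Theorem \ref{thm:record}]
Every subsequence of $(\mu_N)$ has a further subsequence that converges weakly to an ensemble $\mu$. Along it, $\hat y_N\to\cY_{\Sigma,\mu}$ on $\Theta_\delta$, by \eqref{eq:lln}. Hence $\Sigma$ is compatible with the record, and so is every configuration congruent to it.

Conversely, let $\Sigma'$ be saturating and compatible, with ensemble $\mu'$. Refining the associated subsequence, we find an ensemble $\mu$ such that $\cY_{\Sigma',\mu'}=\cY_{\Sigma,\mu}$ on $\Theta_{\delta'}$, for some $\delta'>0$. By density and continuity, the hypothesis of Theorem \ref{thm:unique} holds. Thus $\Sigma'$ is congruent to $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converge}]
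By \eqref{eq:lln} and dominated convergence, $\mathcal L_N(\nu_N,\mu_N')\le\mathcal L_N(\nu,\mu_N)\to0$. Let $(\nu',\mu',\mu)$ be a limit point of $(\nu_N,\mu_N',\mu_N)$. The triangle inequality and the continuity of the mean response give $\cY_{(\Om,\nu',h),\mu'}=\cY_{\Sigma,\mu}$ on $\Theta_\delta$. By Theorem \ref{thm:unique}, there is an isometry $\phi$ that preserves $\Om$ and $h$ and satisfies $\nu'\circ\phi=\nu$.

Such an isometry commutes with $B$, so $a(\phi(x))=(d\phi)a(x)$ for all $a\in\cA$ and $x\in\Om$. Lemma \ref{lem:jets} forces $\phi(x)=x$. Hence $\nu$ is the only limit point of $(\nu_N)$ in the compact set $\mathcal N$.
\end{proof}

\appendix

\section{Proof of Theorem \ref{thm:generic}}\label{app:generic}

Fix an integer $j\ge1$, and let $\Om$ range over all containers that contain the closed $1/j$-neighborhood of $K$. Constants in the estimates below are uniform over this class. For $a\in\cV$ irrotational outside $K$ and integers $s\ge0$, put $\|a\|_s=\|a\|+\|a\|_{H^s(K)}$. If $g$ is smooth and supported in $K$, then $Pg$ is divergence-free, has the same curl as $g$, and satisfies $\|Pg\|\le\|g\|$. Interior elliptic regularity and \eqref{eq:B3} give
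\begin{equation}\label{est:uniform}
\|Pg\|_s\le C\|g\|_{H^s}\quad(s\ge0),\qquad\|B(a,b)\|_s\le C\|a\|_{s+1}\|b\|_{s+1}\quad(s\ge2).
\end{equation}
An \emph{expression} $\mathcal Q$ is a formal real linear combination of iterated $B$-products of one variable. We denote by $\mathcal Q_\Om(h)\in\cA$ its value at $h$ in the container $\Om$.

\begin{Lem}\label{lem:dense}
Let $h_0\in\mathcal H_K$ and $s\ge2$. Let $R$ be a smooth symmetric matrix field with compact support in $\{h_0\ne0\}$. Then every neighborhood of $h_0$ contains a field $h$ such that, for some expression $\mathcal Q$,
\begin{equation}\label{est:approx}
\sup_\Om\|\mathcal Q_\Om(h)-P\dv R\|_s<1/s.
\end{equation}
\end{Lem}

\begin{proof}
We add small oscillations to $h_0$, and then isolate and amplify each of them with a polynomial in $B(h,\cdot)$.

\emph{Step 1: Decomposition of $R$.} Suppose that $h_0(x_0)\ne0$. Choose vectors $\eta_i$, none parallel to $h_0(x_0)$, such that the $\eta_i\otimes\eta_i$ form a basis of the symmetric matrices. Choose $\xi_i\perp\eta_i$ with $h_0(x_0)\cdot\xi_i=1$. Near $x_0$, solve $h_0\cdot\nabla\varphi_i=1$ with $\varphi_i=0$ on $x_0+\xi_i^\perp$. Then $\nabla\varphi_i(x_0)=\xi_i$. Extend $\eta_i$ to a local vector field by projecting it onto $(\nabla\varphi_i)^\perp$. The matrices $\eta_i\otimes\eta_i$ remain a basis near $x_0$.

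Every test function is a difference of two squares of test functions. A partition of unity, followed by a rescaling of the phases, therefore gives
\[
R=\sum_{l=1}^J\pm\,\alpha_l\otimes\alpha_l,\qquad\alpha_l\cdot\nabla\varphi_l=0,\qquad h_0\cdot\nabla\varphi_l=l.
\]
Here the $\alpha_l$ are smooth real fields supported in $\{h_0\ne0\}$, and $\varphi_l$ is smooth and real near $\supp\alpha_l$. Put $\alpha_{-l}=\alpha_l$ and $\varphi_{-l}=-\varphi_l$.

\emph{Step 2: Waves.} Let $N$ be a large integer, let $k\to\infty$, and put $\epsilon=k^{-N}$. We write $a=\mathcal O(\lambda)$ if $\|a\|_r\le C_r\lambda k^r$ for all $r\ge0$. An \emph{$l$-wave} is a finite sum $e^{ik\varphi_l}\sum_{r\ge0}k^{-r}\beta_r$. Its coefficients $\beta_r$ are independent of $k$, supported in $\supp\alpha_l$, and bounded in $C^\infty$ uniformly in $\Om$. We call $\beta_0$ its \emph{amplitude}. For $\beta\perp\nabla\varphi_l$, the field
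\[
Z_l[\beta]=\dv\left(e^{ik\varphi_l}\,\frac{\beta\otimes\nabla\varphi_l-\nabla\varphi_l\otimes\beta}{ik|\nabla\varphi_l|^2}\right)
\]
is a divergence-free $l$-wave with amplitude $\beta$. Any $l$-wave with amplitude $\beta+\gamma\nabla\varphi_l$, where $\beta\perp\nabla\varphi_l$, is the sum of $Z_l[\beta]$, of $\nabla(e^{ik\varphi_l}\gamma/(ik))$, and of $k^{-1}$ times an $l$-wave. Iterating $N$ times, we see that its Leray projection is a divergence-free $l$-wave with amplitude $\beta$, up to $\mathcal O(\epsilon)$.

\emph{Step 3: Filtering.} Let $Z=\sum_{1\le|l|\le J}Z_l[\alpha_l]$. This field is real and does not depend on $\Om$. Set
\[
h=h_0+\epsilon Z,\qquad\Lambda=(ik)^{-1}B(h,\cdot)=\Lambda_0+\epsilon\Lambda_1,
\]
where $\Lambda_0=(ik)^{-1}B(h_0,\cdot)$ and $\Lambda_1=(ik)^{-1}B(Z,\cdot)$. By the first bound in \eqref{est:uniform} and the Leibniz rule, $\Lambda_0$ and $\Lambda_1$ preserve each class $\mathcal O(\lambda)$. By Step 2, up to $\mathcal O(\epsilon)$, the operator $\Lambda_0$ maps a divergence-free $l$-wave to another one and multiplies its amplitude by $l$.

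The fields $k^r\Lambda_0^rh_0$ do not depend on $k$, and they are bounded in each norm by \eqref{est:uniform}. In particular, $\Lambda_0^{2N}h_0=\mathcal O(\epsilon^2)$. Hence
\[
\epsilon^{-1}\Lambda^{2N}h=\Lambda_0^{2N}Z+\sum_{r=0}^{2N-1}\Lambda_0^{2N-1-r}\Lambda_1\Lambda_0^rh_0+\mathcal O(\epsilon).
\]
The term with $r=0$ equals $\Lambda_0^{2N}Z$. Each term with $r\ge1$ is $k^{-r}$ times a sum of divergence-free waves, up to $\mathcal O(\epsilon)$. Thus, up to $\mathcal O(\epsilon)$, the left-hand side is a sum over $l$ of divergence-free $l$-waves with amplitudes $2l^{2N}\alpha_l$.

Let $p_l$ be a polynomial that equals $1$ at $l$ and vanishes at the other integers in $[-J,J]$. On a divergence-free $l'$-wave with $l'\ne l$, the operator $p_l(\Lambda_0)$ annihilates the amplitude, and so it gains a factor $k^{-1}$. Consequently
\[
X_l=(2l^{2N}\epsilon)^{-1}\,p_l(\Lambda)^N\Lambda^{2N}h
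\]
is a divergence-free $l$-wave with amplitude $\alpha_l$, up to $\mathcal O(\epsilon)$. The phases cancel in the product of a wave with its conjugate. By \eqref{est:uniform},
\[
\big\|\tfrac12B(X_l,\overline{X_l})-P\dv(\alpha_l\otimes\alpha_l)\big\|_s\le C\big(k^{-1}+k^{2s+2-N}\big).
\]
Moreover, $B(X_l,\overline{X_l})=B(\operatorname{Re}X_l,\operatorname{Re}X_l)+B(\operatorname{Im}X_l,\operatorname{Im}X_l)$ is the value at $h$ of an expression that does not depend on $\Om$.

The given neighborhood of $h_0$ contains a ball for some $C^r$ norm, and $\|h-h_0\|_{C^r}\le Ck^{r-N}$. We conclude by choosing $N>\max\{r,2s+2\}$, then $k$ large, and summing over $l$ with the appropriate signs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
For each ball $\omega\subset K$ with rational center and radius, choose a countable $C^\infty$-dense family of symmetric matrix fields in $C_c^\infty(\omega)$. For each such $R$, let $\mathcal E_R\subset\mathcal H_K$ be the open set of fields that have no zero on $\supp R$. For $j\ge1$ and $s\ge2$, let $\mathcal E_{R,j,s}\subset\mathcal E_R$ be the subset on which \eqref{est:approx} holds for some expression. This subset is open by \eqref{est:uniform}, and it is dense in $\mathcal E_R$ by Lemma \ref{lem:dense}. Hence $\mathcal E_R\setminus\mathcal E_{R,j,s}$ is nowhere dense.

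Remove from $\mathcal H_K$ the zero field and these countably many sets. What remains is residual. Let $h$ belong to it, and choose a rational ball $\omega$ on whose closure $h$ does not vanish. Any container $\Om\supset K$ belongs to the class considered above for some $j$. Letting $s\to\infty$ and using \eqref{est:divcurl}, we find that $P\dv R\in\bA$ for every $R$ in the dense family attached to $\omega$. Since $\bA$ is closed, \eqref{def:saturating} follows.
\end{proof}

\section{Boundary layer bounds}\label{app:conormal}

\begin{proof}[Proof of Lemma \ref{lem:conormal}]
The spectral theorem gives $\|a^\tau\|\le\|a\|$, the convergence $a^\tau\to a$, and $\|a^\tau\|_{H^1}\le C|\tau|^{1/2}\|a\|$. By \eqref{est:stokes}, $a^\tau\in\cV\cap V$. We may assume that $u$ is real and that $\|u\|_{C^2}=\|a\|_{H^1}=1$.

The Lie derivative $[u,\cdot]$ preserves $\cV\cap V$. Since $u$ is divergence-free and vanishes on $\partial\Om$, integration by parts gives, for smooth fields $\varphi$ and $\psi$,
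\begin{align*}
|\lb\psi,[u,\varphi]\rb+\lb[u,\psi],\varphi\rb|&\le C\|\psi\|\|\varphi\|,\\
|\mathfrak a(\psi,[u,\varphi])+\mathfrak a([u,\psi],\varphi)|&\le C\|\psi\|_{H^1}\|\varphi\|_{H^1}.
\end{align*}
Let $g=[u,a^\tau]$, and test the equation $i\tau(a^\tau-a)+Aa^\tau=0$ with $[u,\overline g]$. The two inequalities above yield
\[
\big|\,i\tau\|g\|^2+\mathfrak a(g,\overline g)\big|\le C|\tau|\,\|g\|+C|\tau|^{1/2}\|g\|_{H^1}.
\]
On the left, one term is imaginary and the other is real. By Korn's inequality, the left-hand side is therefore at least $c\big(|\tau|\|g\|^2+\|g\|_{H^1}^2\big)$. Young's inequality now gives $\|g\|\le C$. Since $u\cdot\nabla a^\tau=g+a^\tau\cdot\nabla u$, the lemma follows.
\end{proof}

\end{document}
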